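\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{conj}[theo]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\mk}{\mathrm k}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cell}{/\!\!/}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}

\title[Generalized degeneration]{Generalized Hodge-to-de Rham degeneration for almost smooth and almost proper DG algebras}
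\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kontsevich proposed two extensions of noncommutative Hodge-to-de Rham degeneration, one for proper and one for smooth DG algebras. Efimov showed that both fail in general. We prove that both hold as soon as the missing finiteness property holds asymptotically: the first for proper DG algebras which are almost smooth, the second for smooth DG algebras which are almost proper. This extends Kaledin's theorem to singular noncommutative varieties, including the singular fibres of noncommutative families with smooth total space. No resolution of singularities is assumed, and Kaledin's theorem is not used.

We also show that generalized degeneration is strictly weaker than the existence of a smooth categorical compactification.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\mk$ be a field of characteristic zero. The Hodge cohomology and the de Rham cohomology of a smooth and proper variety over $\mk$ have the same dimension. Deligne and Illusie \cite{DI} explained this by means of the Frobenius morphism. For a DG algebra $A$, the differentials of the corresponding spectral sequence are encoded in either of the boundary maps
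$$\delta:HC_{n-1}(A)\to HH_n(A),\qquad \delta:HH_n(A)\to HC^-_{n+1}(A).$$

\begin{theo}[Kaledin \cite{Ka}; see also Mathew \cite{M}]\label{th:Kaledin}
If $A$ is smooth and proper, then $\delta=0$.
\end{theo}

If only one of the two hypotheses is kept, then $\delta$ is usually non-zero. However, a proper DG algebra still has the Mukai pairing \cite{S}, and a smooth one still has the Chern character of its diagonal bimodule. Kontsevich conjectured that these do not see $\delta$ (see \cite[Conjectures 1.2 and 1.3]{E3}).

\begin{conj}\label{conj:proper}
If $B$ is proper, then $\la a,\delta b\ra=0$ for all $a\in HH_\bullet(B)$ and $b\in HC_\bullet(B^{op})$.
\end{conj}

\begin{conj}\label{conj:smooth}
If $A$ is smooth, then $(\id\otimes\delta)(\ch(A))=0$ in $HH_\bullet(A)\otimes HC^-_\bullet(A^{op})$.
\end{conj}

Efimov \cite{E3} found counterexamples to both. He also deduced the conjectures from Theorem \ref{th:Kaledin} when $\Perf(B)$ embeds into a smooth and proper category, respectively when $\Perf(A)$ is a quotient of one. For categories coming from schemes, such presentations are obtained from Hironaka's theorem \cite{KL, E2}. This leaves open which intrinsic property of a noncommutative space is responsible for generalized degeneration. We show that the following is enough. Here $N^m$ is the $m$-th derived tensor power of a bimodule $N$ over the algebra.

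\begin{defi}\label{def:almost}
1) A proper DG algebra $B$ is \emph{almost smooth} if there is an exact triangle of bimodules $P\to B\to N$, with $P$ perfect, such that
$$\sup\{i: H^i(N^m)\ne0\}\to-\infty\quad\text{as }m\to\infty.$$

2) A smooth DG algebra $A$ is \emph{almost proper} if there is an exact triangle of bimodules $N\to A\to Q$, with $\dim H^\bullet(Q)<\infty$, such that
$$\inf\{i: H^i(N^m)\ne0\}\to+\infty\quad\text{as }m\to\infty.$$
\end{defi}

In both cases $N=0$ means ``smooth and proper''. The first condition is in the spirit of Neeman's approximability \cite{N2}. It holds whenever the diagonal bimodule is pseudo-coherent. It holds for $\Perf(X)$ with $X$ any proper scheme, and for all fibres of a proper family of DG categories with smooth total space. The second condition holds for $D^b_{coh}(X)$ with $X$ any proper scheme. See Subsection \ref{ssec:examples}.

Our main result is the following.

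\begin{theo}\label{th:main}
1) Conjecture \ref{conj:proper} holds for every proper, almost smooth DG algebra.

2) Conjecture \ref{conj:smooth} holds for every smooth, almost proper DG algebra.
\end{theo}

We prove this for arbitrary bimodules in place of the diagonal (Theorems \ref{th:proper} and \ref{th:smooth}). In particular, the $K_0$-version of the conjecture of \cite{E1} holds for pairs of smooth, almost proper DG algebras. The Mukai pairing of a smooth and proper DG algebra is non-degenerate \cite{S}, so Theorem \ref{th:main} contains Theorem \ref{th:Kaledin}.

The direction of the limits in Definition \ref{def:almost} matters. An almost proper DG algebra has finite-dimensional $H^i$, vanishing for $i\ll0$. The smooth counterexample of \cite[Theorem 5.4]{E3} has finite-dimensional $H^i$, vanishing for $i\gg0$.

The proof has two main steps. The first (Section \ref{sec:criterion}) is a vanishing criterion over finitely generated rings. As in \cite{M} we use the cyclotomic Frobenius. We apply it to a single value of the pairing instead of comparing dimensions, so we do not need it to be an isomorphism in any range.

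The second step (Section \ref{sec:proper}) replaces To\"en's theorem \cite{T} that a smooth and proper DG algebra is defined over a finitely generated ring. A proper DG algebra may have infinitely many higher products, with all primes in the denominators. We approximate an almost smooth algebra by a finitely presented one, and the quality of the approximation is certified by finitely many exact triangles. Part 2) of Theorem \ref{th:main} is deduced from part 1) by Koszul duality in Section \ref{sec:smooth}.

In \cite{E3} the failure of Conjecture \ref{conj:smooth} is the obstruction which answers To\"en's question on smooth compactifications. In Section \ref{sec:connective}, which is independent of Sections \ref{sec:criterion}--\ref{sec:smooth}, we show that it is not the only obstruction.

\begin{theo}\label{th:connective}
There is a homotopically finitely presented DG algebra $A$ with $H^{>0}(A)=0$ which satisfies Conjecture \ref{conj:smooth}, but has no smooth categorical compactification.
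\end{theo}

We do not know whether every proper, almost smooth DG algebra has a categorical resolution. Nor do we know whether Conjecture \ref{conj:smooth} holds for all smooth DG algebras with cohomology bounded below. For related work on singular noncommutative spaces, see \cite{Kon}.

\section{Preliminaries on DG algebras and bimodules}

\subsection{Conventions}

Tensor products, $\Hom$'s and colimits are derived. Modules are left modules unless stated otherwise, and $V^*$ is the dual over the base ring. A module is \emph{pseudo-perfect} if it is perfect over the base ring. We write $\boxtimes$ for the exterior tensor product.

For an object $E$, let $\thick(E)$ and $\Loc(E)$ be the thick and the localizing subcategories it generates. If $E$ is compact, then every compact object of $\Loc(E)$ lies in $\thick(E)$ \cite{N1}. Let $\la E\ra_{\ge n}$ be the closure of $\{E[j]:j\ge n\}$ under extensions and direct summands, and define $\la E\ra_{\le n}$ similarly. Every object of $\thick(E)$ lies in $\la E\ra_{\ge-d}$ and in $\la E\ra_{\le d}$ for some $d$.

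We abbreviate ``homotopically finitely presented'' to hfp, and use the following standard facts \cite{TV}. Every DG algebra is a filtered colimit of finite cell algebras. The functor $\Perf$ commutes with filtered colimits. An hfp algebra is smooth, and a pseudo-perfect module over a smooth algebra is perfect.

Given a morphism of $A$-bimodules $f:L\to A$, we denote by $A\cell L$ the pushout of $A\leftarrow T_A(L)\to A$ along $f$ and $0$. For cofibrant $L$, this is $T_A(L[1])$ with the differential twisted by $f$. If $A$ is hfp and $L$ is perfect, then $A\cell L$ is hfp.

\begin{lemma}\label{lem:box}
Let $G,G'$ be pseudo-perfect modules over smooth DG $\mk$-algebras $A,A'$. Let $V$ be a pseudo-perfect $A\otimes A'$-module with $V|_A\in\Loc(G)$ and $V|_{A'}\in\Loc(G')$. Then $V\in\thick(G\boxtimes G')$.
\end{lemma}

\begin{proof}
We have $V\simeq\Hom_A(G,V)\otimes_{\End_A(G)}G$. Since $G$ is perfect, the $A'$-module $\Hom_A(G,V)$ lies in $\thick(V|_{A'})\subset\Loc(G')$. The bar resolution gives $V\in\Loc(G\boxtimes G')$. It remains to note that $V$ is perfect.
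\end{proof}

\begin{lemma}\label{lem:positive}
Let $P\to B\to N$ be as in Definition \ref{def:almost} 1), and let $n\in\Z$. For all large $m$, the left $B$-module $N^m$ lies in $\la B\ra_{\ge n}$.
\end{lemma}

\begin{proof}
Choose $d$ with $P\in\la B\boxtimes B\ra_{\ge-d}$. The fibre of $N^i\to N\otimes_BN^i=N^{i+1}$ is $P\otimes_BN^i$. As a left module it lies in $\la B\otimes_\mk N^i\ra_{\ge-d}$. By induction, all $N^i$ are perfect left modules, hence pseudo-perfect.

Let $m$ be so large that $N^i$ has cohomology in degrees $\le-n-d$ for all $i\ge m$. Then $P\otimes_BN^i\in\la B\ra_{\ge n}$ for $i\ge m$. Since $\colim N^i=0$, the map of left modules $N^m\to N^{m'}$ vanishes for some $m'$. So $N^m$ is a direct summand of its fibre, which lies in $\la B\ra_{\ge n}$.
\end{proof}

\subsection{Koszul dual bimodules}\label{ssec:sharp}

Let $A$ be a smooth DG algebra over a commutative ring $R$, and let $G$ be a pseudo-perfect $A$-module. Then $B=\End_A(G)$ is proper, and $G$ is an $A\otimes B$-module. To an $A$-bimodule $X$ we assign the $B$-bimodule
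$$X^\sharp=\Hom_{A\otimes A^{op}}(X,\End_R(G))=\Hom_A(X\otimes_AG,G)=(G^*\otimes_AX\otimes_AG)^*.$$
This is an exact contravariant functor, and $A^\sharp=B$. If $X\otimes_AG$ is pseudo-perfect, then
\begin{equation}\label{eq:sharp}
\big((G\boxtimes G^*)\otimes_AX\big)^\sharp=\Hom_A\big(G\otimes_R(G^*\otimes_AX\otimes_AG),G\big)\simeq B\boxtimes X^\sharp.
\end{equation}
On the right hand side $B$ is regarded as a left module and $X^\sharp$ as a right module.

\subsection{Examples}\label{ssec:examples}

1) A proper DG algebra with $H^{>0}(B)=0$ is almost smooth: take $P=B\boxtimes B$.

2) Let $B$ be proper, with $H^{>c}(B)=0$. Suppose that the diagonal bimodule is pseudo-coherent: for each $n$ one can choose $P$ so that $N$ is semi-free with generators in degrees $\le-n$. Then $N^m$ has cohomology in degrees $\le c-m(n-c)$. Taking $n>c$, we see that $B$ is almost smooth.

3) Let $X$ be a proper scheme, and $\Perf(X)\simeq\Perf(B)$. By \cite[Theorem 4.1]{LN}, for every $n$ there is a morphism $P\to\cO_\Delta$ from a perfect complex on $X\times X$ with cone in $D^{\le-n}$. The $m$-fold convolution of this cone lies in $D^{\le-m(n-\dim X)}$. Hence $B$ is almost smooth.

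4) Let $O$ be a smooth commutative $\mk$-algebra with a rational point. Let $\cB$ be a DG $O$-algebra which is proper over $O$ and smooth over $\mk$, and let $B=\cB\otimes_O\mk$. The bimodule $P=B\otimes_\cB B$ is perfect. The Postnikov filtration of $\mk\otimes_O\mk$ shows that $N\in\la B\ra_{\ge2}$ as a bimodule. Hence the fibre $B$ is almost smooth. To our knowledge, no categorical resolution of $B$ is available in this generality.

5) Let $A$ be smooth, with $A\in\la A\boxtimes A\ra_{\le d}$. If $N$ has cohomology in degrees $\ge n$, then $N^m$ has cohomology in degrees $\ge mn-(m-1)d$. So $A$ is almost proper provided that $Q$ can be chosen with $n>d$. For $X$ proper, the category $D^b_{coh}(X)$ is smooth and its diagonal bimodule is the Grothendieck dual of $\cO_\Delta$ \cite{Lu}. Dualizing the morphism in 3), we see that it is almost proper.

\section{Preliminaries on pairings and the cyclotomic Frobenius}

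\subsection{Pairings and copairings}

We regard mixed complexes over $R$ as complexes with an action of $S^1$. We write $HH(A)$ for the mixed Hochschild complex of $A$ over $R$, and $HH(A;X)$ for the Hochschild complex with coefficients in a bimodule. The groups $HC_\bullet(A)$ and $HC^-_\bullet(A)$ are the homology of $HH(A)_{hS^1}$ and $HH(A)^{hS^1}$.

For any spectrum $Z$ with an action of $S^1$, let $\delta$ be the transfer
$$Z_{hS^1}[1]\xrightarrow{\mathrm{Nm}}Z^{hS^1}\to Z.$$
Up to sign, this is the first of the maps $\delta$ from the introduction. For a mixed complex $Z$, its dual is the second map $\delta$ for $Z^*$.

The functor $HH$ is Morita invariant and symmetric monoidal. So a pseudo-perfect $B\otimes B'$-module $V$ and a perfect right $A\otimes A'$-module $E$ give morphisms of mixed complexes
$$\la\,,\ra_V:HH(B)\otimes HH(B')\to R,\qquad \ch(E):R\to HH(A)\otimes HH(A').$$
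The first is induced by the functor $-\otimes_{B\otimes B'}V$. The Mukai pairing is the case $B'=B^{op}$, $V=B$.

Let $G$ and $G'$ be pseudo-perfect modules over $A\otimes B$ and $A'\otimes B'$. By functoriality we have the following equality of morphisms of mixed complexes:
\begin{equation}\label{eq:compose}
\la b,b'\ra_V=\la\ch(E),b\otimes b'\ra_{G\boxtimes G'}\qquad\text{for }V=E\otimes_{A\otimes A'}(G\boxtimes G').
\end{equation}

\subsection{The Frobenius}

We need three facts from \cite{NS}; for the version with categories see also \cite{AMN}. Let $p$ be a prime.

\smallskip

(F1) The functor $THH$ is Morita invariant and symmetric monoidal, with values in cyclotomic spectra. In particular, there is a natural lax monoidal map $\varphi_p:THH(A)\to THH(A)^{tC_p}$, equivariant with respect to $S^1\cong S^1/C_p$. For DG $R$-algebras there is also a natural, lax monoidal, equivariant map $THH(A)\to HH(A)$. We denote the resulting composition by
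$$\psi:THH(A)\to HH(A)^{tC_p}.$$

(F2) For $A=R$, the map $\pi_0(\psi):R\to R/p$ is $r\mapsto r^p$ \cite[Sections IV.1 and IV.2]{NS}.

\smallskip

(F3) For a mixed complex $X$ over $\Z$, the canonical map $X^{tS^1}\to X^{tC_p}$ identifies the target with $X^{tS^1}/p$ \cite[Lemma IV.4.12]{NS}. This map factors through $(X^{tC_p})^{h(S^1/C_p)}$.

\section{A vanishing criterion over finitely generated rings}\label{sec:criterion}

\begin{prop}\label{prop:criterion}
Let $R\subset\mk$ be a finitely generated subring, let $F,F'$ be DG $R$-algebras, and let $V$ be a pseudo-perfect $F\otimes F'$-module. Suppose that the morphism of mixed complexes $\la\,,\ra_V$ factors through
$$\id\otimes\pi:HH(F)\otimes HH(F')\to HH(F)\otimes X,$$
where $X$ is a mixed complex which is perfect over $R$. Then $\la a,\delta b\ra_V=0$ for all $a\in HH_\bullet(F)$ and $b\in HC_\bullet(F')$.
\end{prop}

We start with a lemma.

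\begin{lemma}\label{lem:tate}
Let $X$ be a mixed complex which is perfect over a noetherian ring. For all but finitely many $p$, the transfer $\delta$ for the residual circle action on $Y=X^{tC_p}$ vanishes on homotopy groups.
\end{lemma}

\begin{proof}
The homotopy groups of $X^{tS^1}$ are $2$-periodic, and they are finitely generated by the Tate spectral sequence. So they have no $p$-torsion for almost all $p$. For such $p$, the map $\pi_*X^{tS^1}\to\pi_*Y$ is surjective by (F3). Hence so is $\pi_*Y^{hS^1}\to\pi_*Y$.

Now $Y$ is again a mixed complex over $\Z$, so we have an exact triangle
$$Y^{hS^1}[-2]\xrightarrow{u}Y^{hS^1}\to Y.$$
It follows that $u$ is injective on $\pi_*Y^{hS^1}$. The norm map commutes with $u$, and every element of $\pi_*Y_{hS^1}$ is killed by a power of $u$. Therefore the norm vanishes on homotopy groups, and so does $\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:criterion}]
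Suppose that $r=\la a,\delta b\ra_V\in R$ is non-zero. By the Nullstellensatz there is a homomorphism $R\to\cO_K[1/n]$, with $K$ a number field, which does not kill $r$. The hypotheses are stable under base change, so we may assume that $R=\cO_K[1/n]$.

Since $K$ is \'etale over $\Q$, the map $THH\to HH$ is a rational equivalence for all DG $R$-algebras. After multiplying $a$ and $b$ by a positive integer, we may therefore lift them to
$$\tilde a\in\pi_*THH(F),\qquad \tilde b\in\pi_*\big(THH(F')_{hS^1}\big).$$
The module $V$ gives a map of cyclotomic spectra $THH(F)\otimes THH(F')\to THH(R)$. It sends $\tilde a\otimes\delta\tilde b$ to $r\in R=\pi_0THH(R)$. By (F1) and (F2), the pairing
$$HH(F)^{tC_p}\otimes HH(F')^{tC_p}\to R^{tC_p}$$
induced by $\la\,,\ra_V$ sends $\psi(\tilde a)\otimes\psi(\delta\tilde b)$ to $r^p\in R/p$.

By assumption, this value depends only on $\psi(\tilde a)$ and on the image of $\psi(\delta\tilde b)$ in $\pi_*X^{tC_p}$. The map $THH(F')\to X^{tC_p}$ is equivariant, so this image is a transfer. By Lemma \ref{lem:tate} it vanishes for almost all $p$. Thus $r^p\in pR$ for almost all $p$. But a non-zero element of $R$ lies in only finitely many maximal ideals, a contradiction.
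\end{proof}

\begin{remark}
A smooth and proper DG algebra has a smooth and proper model over a finitely generated ring \cite{T}, and the Hochschild complex of this model is perfect. So Theorem \ref{th:Kaledin} already follows from Proposition \ref{prop:criterion} with $\pi=\id$.
\end{remark}

\section{Conjecture \ref{conj:proper} for almost smooth DG algebras}\label{sec:proper}

In this section we prove the following form of Theorem \ref{th:main} 1). Note that Definition \ref{def:almost} is invariant under passing to opposite algebras.

\begin{theo}\label{th:proper}
Let $B,B'$ be proper, almost smooth DG algebras, and let $V$ be a pseudo-perfect $B\otimes B'$-module. Then $\la a,\delta b\ra_V=0$ for all $a\in HH_\bullet(B)$ and $b\in HC_\bullet(B')$.
\end{theo}

For a morphism $F\to B$ we put $\Omega_{B/F}=\fib(B\otimes_FB\to B)$ and $B/F=\Cone(F\to B)$. The map $b\mapsto1\otimes b$ is a section of the multiplication. So we have an isomorphism of $F$-$B$-bimodules
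\begin{equation}\label{eq:Omega}
(B/F)\otimes_FB\xrightarrow{\ \sim\ }\Omega_{B/F},\qquad b\otimes b'\mapsto(b\otimes1-1\otimes b)\,b'.
\end{equation}
The key step is the following approximation result.

\begin{prop}\label{prop:approx}
Let $B$ be proper and almost smooth. Fix finitely many classes in $HH_\bullet(B)$ and $HC_\bullet(B)$. Then there is a morphism $F\to B$ such that

{\rm i)} $F$ is obtained from a finite cell algebra by finitely many operations $A\mapsto A\cell L$ with $L$ perfect;

{\rm ii)} the given classes lift to $F$;

{\rm iii)} $\Omega_{B/F}\in\la B\ra_{\ge2}$ as a left $B$-module.
\end{prop}

We first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{th:proper}]
Choose $F\to B$ and $F'\to B'$ as in Proposition \ref{prop:approx}, and lift $a$ and $b$. It suffices to prove the vanishing for $V$ regarded as an $F\otimes F'$-module. Every construction below is made for $F'$ as well, and is then marked with a prime.

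\smallskip

{\it Step 1: a finite list of conditions.} Denote by $T$ the algebra $B$ regarded as a left $F$-module, and by $M$ the algebra $B$ regarded as an $F$-bimodule. Put $J=\fib(F\to M)$ and $C=\End_F(T)$. We claim that
\begin{equation}\label{eq:conditions}
M\in\thick(T\boxtimes T^*),\qquad J\otimes_FT\in\la T\ra_{\ge1},\qquad V\in\thick(T\boxtimes T').
\end{equation}

The restriction to $F$ of any $B$-module lies in $\Loc(T)$. So the third condition follows from Lemma \ref{lem:box}. For the same reason the pseudo-perfect left module $M^*$ lies in $\thick(T)$. Dualizing, the right module $M$ lies in $\thick(T^*)$, and Lemma \ref{lem:box} gives the first condition. Finally, $J\otimes_FT\simeq\Omega_{B/F}[-1]$ by \eqref{eq:Omega}, which gives the second.

\smallskip

{\it Step 2: spreading out.} Write $\mk$ as the union of its finitely generated subrings $R$. Perfect modules and their morphisms descend to some $R$. So by i) the algebra $F$ has an hfp model over some $R$, and then the morphism $F\to\End_\mk(T)$ descends as well. The perfect modules $M$ and $V$, the morphism $F\to M$ and the classes $a,b$ also descend.

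Each condition in \eqref{eq:conditions} is expressed by finitely many exact triangles and retractions of perfect modules. So it holds after enlarging $R$. Inverting one more element, we may assume that $R$ is smooth over $\Z$, and hence of finite global dimension.

From now on $F,T,M,J,C,V$ denote the models over $R$. We do not claim that $B$ itself descends.

\smallskip

{\it Step 3: the cohomology of $Z=HH(C)$ is finitely generated in each degree, and vanishes in degrees $\ll0$.} We use the functor $\sharp$ of Subsection \ref{ssec:sharp} for the pair $(F,T)$. By induction, $J^m\otimes_FT\in\la T\ra_{\ge m}$. Hence, in $D(R)$,
$$Y_m:=(J^m)^\sharp=\Hom_F(J^m\otimes_FT,T)\in\la C\ra_{\le-m}.$$
The triangles $J^{m+1}\to J^m\to M\otimes_FJ^m$ give triangles of $C$-bimodules
$$(M\otimes_FJ^m)^\sharp\to Y_m\to Y_{m+1}.$$
We have $Y_0=C$, and $\colim Y_m=0$ because $C$ is perfect over $R$. Therefore $Z=\colim Z_m$, where $Z_m=HH(C;\fib(C\to Y_m))$. Here $Z_0=0$, and
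$$\Cone(Z_m\to Z_{m+1})\simeq HH\big(C;(M\otimes_FJ^m)^\sharp\big).$$

Choose $d$ with $M\in\la T\boxtimes T^*\ra_{\ge-d}$. If $M$ is replaced by $T\boxtimes T^*$, then by \eqref{eq:sharp} the right hand side becomes $HH(C;C\boxtimes Y_m)\simeq Y_m$. Thus the cone lies in
$$\la Y_m\ra_{\le d}\subset\la C\ra_{\le d-m}.$$
It is a perfect complex whose cohomology sits in degrees $\ge m-c$, with $c$ independent of $m$. This proves the claim.

\smallskip

{\it Step 4: conclusion.} By the last condition in \eqref{eq:conditions}, we have $V\simeq E\otimes_{C\otimes C'}(T\boxtimes T')$ for a perfect right $C\otimes C'$-module $E$. The truncation $\tau^{\le n}Z'\to Z'$ is a morphism of mixed complexes. By Step 3 and the regularity of $R$, its source is perfect over $R$.

Since $Z$ is bounded below and $R$ has finite global dimension, the complex $Z\otimes\tau^{>n}Z'$ has cohomology in positive degrees for $n$ large. The same is then true for its homotopy fixed points. Hence $\ch(E):R\to Z\otimes Z'$ lifts to a morphism of mixed complexes $R\to Z\otimes\tau^{\le n}Z'$.

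Put $X=(\tau^{\le n}Z')^*$, and let $\pi:HH(F')\to X$ be induced by $\la\,,\ra_{T'}$. By \eqref{eq:compose}, the pairing $\la\,,\ra_V$ factors through $\id\otimes\pi$. Proposition \ref{prop:criterion} finishes the proof.
\end{proof}

It remains to construct $F$. An arbitrary finite cell approximation $G\to B$ does not suffice, because we have no control over the degrees of the generators of $\Omega_{B/G}$. The next lemma improves any given approximation.

Fix a triangle $P\xrightarrow{\varepsilon}B\to N$ as in Definition \ref{def:almost}. We say that $\varepsilon$ is \emph{defined over} $G\to B$ if there are a perfect $G$-bimodule $K$ and a morphism $\kappa:K\to G$ such that $\varepsilon$ is isomorphic to the composition
$$B\otimes_GK\otimes_GB\xrightarrow{\kappa}B\otimes_GB\to B.$$

\begin{lemma}\label{lem:improve}
Let $G$ be hfp, and suppose that $\varepsilon$ is defined over $G\to B$. Then there is a factorization $G\to G_1=G\cell L\to B$, with $L$ perfect, such that
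$$\Omega_{B/G_1}\simeq N\otimes_B\Omega_{B/G}.$$
Moreover, $\varepsilon$ is defined over $G_1$.
\end{lemma}

\begin{proof}
Since $B$ is proper and $G$ is smooth, the $G$-bimodule $I=\fib(G\to B)$ is perfect, and it is also perfect as a one-sided module. Hence $L=K\otimes_GI$ is perfect. Let $f$ be the composition
$$L\xrightarrow{\kappa\otimes1}I\to G,$$
and put $G_1=G\cell L$. The factorization through $I$ gives a nullhomotopy $h$ of $L\to G\to B$, and hence a morphism $G_1\to B$. Modulo $G$, the homotopy $h$ is the morphism
$$\kappa\otimes1:L[1]=K\otimes_G(B/G)\to B/G.$$

As a graded algebra, $G_1$ is the tensor algebra on $L[1]$. So there is an exact sequence of DG bimodules
$$0\to G_1\otimes_GL[1]\otimes_GG_1\to G_1\otimes_GG_1\to G_1\to0,$$
in which $l\mapsto l\otimes1-1\otimes l$. Extending scalars to $B$ on both sides and taking fibres over $B$, we get an exact triangle
$$B\otimes_GL[1]\otimes_GB\xrightarrow{\ \alpha\ }\Omega_{B/G}\to\Omega_{B/G_1},\qquad\alpha(l)=h(l)\otimes1-1\otimes h(l).$$

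By \eqref{eq:Omega}, the source of $\alpha$ is
$$B\otimes_GK\otimes_G\big((B/G)\otimes_GB\big)\simeq B\otimes_GK\otimes_G\Omega_{B/G}\simeq P\otimes_B\Omega_{B/G}.$$
Under the first isomorphism, $\alpha$ becomes $\kappa$ followed by the left action $B\otimes_G\Omega_{B/G}\to\Omega_{B/G}$. Under the second it becomes $\varepsilon\otimes1$. Its cone is therefore $N\otimes_B\Omega_{B/G}$.

For the last assertion take $G_1\otimes_GK\otimes_GG_1\to G_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:approx}]
Write $B$ as a filtered colimit of finite cell algebras $G$. The given classes lift to some $G$, and $P$ is induced from a perfect $G$-bimodule $K$. Since $K$ is compact, the morphism $K\to B$ adjoint to $\varepsilon$ factors through a later term of the system. So we may assume that $\varepsilon$ is defined over $G$.

Applying Lemma \ref{lem:improve} repeatedly, we get algebras $G_m$ with
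$$\Omega_{B/G_m}\simeq N^m\otimes_B\Omega_{B/G}.$$
The left $B$-module $\Omega_{B/G}$ is perfect, because $B$ is a perfect $G$-module. So it lies in $\la B\ra_{\ge-e}$ for some $e$, and then $\Omega_{B/G_m}\in\la N^m\ra_{\ge-e}$. By Lemma \ref{lem:positive}, we can take $F=G_m$ for $m$ large.
\end{proof}

\begin{remark}
Take $B=\mk[x]/x^2$, $G=\mk[x]$ and $K=G\boxtimes G$. Then $G_1$ is the algebra $\mk\la t_1,t_2\ra$, $dt_2=t_1^2$, which is used in both counterexamples of \cite{E3}.
\end{remark}

\section{Conjecture \ref{conj:smooth} for almost proper DG algebras}\label{sec:smooth}

\begin{theo}\label{th:smooth}
Let $A,A'$ be smooth, almost proper DG algebras. Then the composition
$$K_0(A\otimes A')\xrightarrow{\ch}HH_\bullet(A)\otimes HH_\bullet(A')\xrightarrow{\id\otimes\delta}HH_\bullet(A)\otimes HC^-_\bullet(A')$$
vanishes.
\end{theo}

This contains Theorem \ref{th:main} 2). We deduce it from the following duality.

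\begin{prop}\label{prop:koszul}
Let $A$ be smooth and almost proper. Then there is a pseudo-perfect $A$-module $G$ such that $B=\End_A(G)$ is proper and almost smooth, and $\la\,,\ra_G$ induces a quasi-isomorphism $HH(A)\to HH(B)^*$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{th:smooth}]
Choose such $G,B$ for $A$, and $G',B'$ for $A'$. Then $HH_\bullet(A)$ is dual to $HH_\bullet(B)$, and $HC^-_\bullet(A')$ is dual to $HC_\bullet(B')$. Let $E$ be a perfect right $A\otimes A'$-module, and put $V=E\otimes_{A\otimes A'}(G\boxtimes G')$. By \eqref{eq:compose}, the value of $(\id\otimes\delta)\ch(E)$ on $a\otimes b$ is $\pm\la a,\delta b\ra_V$. This is zero by Theorem \ref{th:proper}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:koszul}]
Take $N\to A\to Q$ as in Definition \ref{def:almost}, and let $G=Q\oplus Q^*$ as a left module. By Lemma \ref{lem:box}, we have $Q\in\thick(G\boxtimes G^*)$.

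\smallskip

{\it The algebra $B$ is almost smooth.} Consider the triangle $Q^\sharp\to B\to N^\sharp$. The bimodule $Q^\sharp$ is perfect by \eqref{eq:sharp} with $X=A$.

The functor $\Hom_A(G\boxtimes G^*,-)=G\otimes\Hom_A(G,-)$ preserves $\thick(G)$. Hence so do $\Hom_A(Q,-)$ and $\Hom_A(N,-)$. Under the equivalence $\thick(G)\simeq\Perf(B)$, the last functor is given by the bimodule $N^\sharp$. Its $m$-th iterate is $\Hom_A(N^m,-)$, so
$$(N^\sharp)^m\simeq(N^m)^\sharp=(G^*\otimes_AN^m\otimes_AG)^*.$$
Since $G$ and $G^*$ are perfect, the top degree of the cohomology of this complex tends to $-\infty$.

\smallskip

{\it The left module $A^*$ lies in $\Loc(G)$.} The bimodule $Q_m=\Cone(N^m\to A)$ is an iterated extension of the $N^j\otimes_AQ$, so it lies in $\thick(G\boxtimes G^*)$. Hence $Q_m^*\in\thick(G)$ as a left module. Since $\colim(N^m)^*=0$, we have $A^*=\colim Q_m^*$. As $\Hom_A(G,A^*)=G^*$, we conclude that the evaluation map
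\begin{equation}\label{eq:coefficients}
G^*\otimes_BG\to A^*
\end{equation}
is a quasi-isomorphism.

\smallskip

{\it The pairing is perfect.} For an $A$-bimodule $X$, the evaluation $X\otimes X^\sharp\to\End_\mk(G)$ is a morphism of $A\otimes B$-bimodules. It induces a pairing
$$HH(A;X)\otimes HH(B;X^\sharp)\to HH(\End_\mk(G))\to\mk,$$
which equals $\la\,,\ra_G$ for $X=A$. We obtain a morphism of exact functors $HH(B;X^\sharp)\to HH(A;X)^*$. For $X=A\boxtimes A$ it is \eqref{eq:coefficients}. So it is a quasi-isomorphism for all perfect $X$, and in particular $HH(B)\simeq HH(A)^*$.

It remains to see that each $HH_i(A)$ is finite-dimensional. Since $A$ is smooth, $HH(A;Q_m)$ is perfect over $\mk$, and the lowest cohomological degree of $HH(A;N^m)$ tends to $+\infty$. Thus $HH_i(A)\cong HH_i(A;Q_m)$ for $m$ large.
\end{proof}

\section{A connective DG algebra without a smooth compactification}\label{sec:connective}

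In this section we prove Theorem \ref{th:connective}. Here $K$ denotes non-connective K-theory. The obstruction comes from the following fact.

\begin{prop}\label{prop:regular}
If $C$ is a smooth and proper DG algebra, then $K(C)\simeq K(C[x])$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{th:connective}]
The ring $\Lambda=\mk[t^2,t^3]$ is not seminormal, so there is an invertible $\Lambda[x]$-module $\mathcal L$ which is not extended from $\Lambda$ \cite{Sw}. Write $\Lambda$ as a filtered colimit of finite cell algebras $S$ with generators in degrees $\le0$. An idempotent matrix defining $\mathcal L$ lifts to $H^0(S)[x]$ for some $S$. It defines a direct summand $W$ of a finite free $S[x]$-module. Put
$$A=\begin{pmatrix}S&W\\0&\mk[x]\end{pmatrix}.$$
Then $H^{>0}(A)=0$. Being a gluing of hfp algebras along a perfect bimodule, $A$ is hfp \cite[Proposition 5.15]{E2}.

The class $\ch(A)$ lies in $HH_0(A)\otimes HH_0(A^{op})$. By truncation, any functional $\lambda$ on $HH_0(A)$ gives a morphism of mixed complexes $HH(A)\to\mk$. So $(\lambda\otimes\id)\ch(A)$ lifts to $HC_0^-(A^{op})$, and is killed by $\delta$. Thus $A$ satisfies Conjecture \ref{conj:smooth}.

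Suppose that a $C$-$A$-bimodule $U$ defines a localization $\Perf(C)\to\Perf(A)$, with $C$ smooth and proper. Then $A\simeq U^\vee\otimes_CU$, where $U^\vee$ is the $A$-linear dual. Using the projections of $A$ onto $S$ and $\mk[x]$, we get
$$W[1]\simeq S\otimes_A\mk[x]\simeq(S\otimes_AU^\vee)\otimes_C(U\otimes_A\mk[x]).$$
The first factor is perfect over $S$. The second is perfect over $\mk[x]$, hence over $C[x]$. By Proposition \ref{prop:regular} its class comes from $K_0(C)$. So $[W]$ comes from $K_0(S)$, and $[\mathcal L]$ comes from $K_0(\Lambda)$. Taking determinants, we find that $\mathcal L$ is extended, a contradiction.
\end{proof}

For the proof of Proposition \ref{prop:regular} we use a variant of Waldhausen's localization sequence for tensor algebras \cite{W}.

\begin{lemma}\label{lem:cell}
Let $S'$ be obtained from a DG algebra $S$ by freely adjoining a generator $y$ of degree $m$, with $dy=f\in S$. Then there is an augmented DG algebra $D$, whose augmentation ideal is quasi-isomorphic to $S[-m-1]$, such that for every $C$
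$$\fib\big(K(C\otimes S)\to K(C\otimes S')\big)\simeq\fib\big(K(C\otimes D)\to K(C)\big).$$
\end{lemma}

\begin{proof}
Take two objects $0$ and $1$ with endomorphism algebras $\mk$ and $S$. Freely adjoin morphisms $v,w:0\to1$ of degrees $0$ and $m$, with $dv=0$ and $dw=fv$. The quotient of this category by $\Cone(v)$ is Morita equivalent to $S'$. Put
$$D=\End(\Cone(v))\simeq\fib(\mk\oplus S\to Sv\oplus Sw),$$
augmented by the projection to $\mk$. The augmentation ideal is $(Sw)[-1]$. Localization and additivity give a fibre sequence
$$K(C\otimes D)\to K(C)\oplus K(C\otimes S)\to K(C\otimes S').$$
Up to sign, the first component of the first map is the augmentation. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:regular}]
For $j\ge1$, consider the statement

\smallskip

$(*_j)$ \ $K(C\otimes D)\simeq K(C)$ for every augmented DG algebra $D$ whose augmentation ideal has cohomology in degrees $\ge j$.

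\smallskip

By Lemma \ref{lem:cell} with $S=\mk$ and $m=0$, it suffices to prove $(*_1)$. For $C=\mk$, the statement $(*_1)$ is the d\'evissage theorem of Burklund and Levy \cite[Theorem 1.1 and Section 3.3]{BL}, which relies on \cite{AGH} in negative degrees.

Any $D$ as in $(*_j)$ has a semi-free model with generators in degrees $\ge j$, namely the cobar construction of the bar construction of its minimal model. K-theory commutes with filtered colimits. So $(*_j)$ follows once we know that
\begin{equation}\label{eq:one_cell}
K(C\otimes S)\simeq K(C\otimes S')
\end{equation}
for all $S\to S'$ as in Lemma \ref{lem:cell} with $H^{<0}(S)=0$ and $m\ge j$. By that lemma, $(*_{j+1})$ implies \eqref{eq:one_cell} for $m\ge j$, and hence $(*_j)$. It remains to prove \eqref{eq:one_cell} for $m$ large.

The diagonal $C$-bimodule is a homotopy retract of a finite semi-free bimodule $L$. Choose $d\ge0$ such that the cohomology of $C$ and the generators of $L$ lie in degrees $\ge-d$. Let $m\ge2d$, and put $E=C\otimes S$. Then
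$$C\otimes S'=E\cell\big(C\otimes(S\boxtimes S)[-m-1]\big).$$
This is a retract, under $E$, of $E''=E\cell\big(L\otimes(S\boxtimes S)[-m-1]\big)$.

The algebra $E''$ is obtained from $E$ by successively adjoining finitely many free generators of degrees $\ge m-d\ge d$. Filtering by the number of new generators, we see that all intermediate algebras have cohomology in degrees $\ge-d$. So at each step the algebra $D$ of Lemma \ref{lem:cell} has its augmentation ideal in degrees $\ge1$. The case $C=\mk$ of $(*_1)$ now gives $K(E)\simeq K(E'')$. A retract of an equivalence is an equivalence, and \eqref{eq:one_cell} follows.
\end{proof}

\end{document}
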